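# Toric folded-symplectic manifolds in polar coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hockensmith's classification of toric folded-symplectic manifolds. The orbit space $W$ is a manifold with corners, the orbital moment map $\psi$ is a unimodular map with folds, and the manifolds over a given $\psi$ are classified by $H^2(W;\Lambda\times\mathbb R)$. The proof uses no symplectic or folded normal form theorem, no Moser argument, and no reduction or cutting.

## 1. Introduction

### The theorems

Let $G=\mathfrak g/\Lambda$ be an $n$-torus, written additively, and let $\mathbb T=\mathbb R/\mathbb Z$. A basis $e_1,\dots,e_n$ of $\Lambda$ identifies $G$ with $\mathbb T^n$. For a map $\psi$ into $\mathfrak g^*$ we then write $\psi_j=\langle\psi,e_j\rangle$.

A closed 2-form $\sigma$ on a $2n$-manifold $M$ is *folded* if $\sigma^n$ vanishes transversally and $\sigma$ restricts with rank $2n-2$ to the *fold* $Z=\{\sigma^n=0\}$. Writing locally $\sigma^n=f\cdot\mathrm{vol}$, this is equivalent to:

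- **(F′)** At each zero $p$ of $f$ there is $Y\in\ker\sigma_p$ with $df(Y)\neq0$.

Indeed, at a zero with $df_p\ne0$ the Leibniz rule gives $\sigma_p^{n-1}\neq0$, so $\ker\sigma_p$ is a plane. A 2-form keeps its rank on a hyperplane exactly when the hyperplane does not contain its kernel.

A *toric folded manifold* is a connected $2n$-manifold $M$ with a folded form $\sigma$ whose fold is co-orientable, an effective $G$-action, and an invariant map $\mu:M\to\mathfrak g^*$ such that
$$\iota_{\xi_M}\sigma=-d\langle\mu,\xi\rangle\qquad(\xi\in\mathfrak g).\tag{1}$$
By Cartan's formula $\sigma$ is invariant. We assume neither compactness nor orientability.

Let $W$ be an $n$-manifold with corners, stratified by the depth of its points. For a smooth map $\psi:W\to\mathfrak g^*$, let $J$ be its Jacobian determinant in local coordinates, and put $\hat Z=\{J=0\}$. We call $\psi$ a *unimodular map with folds* if:

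- **(U)** Near each point outside $\hat Z$, it is an open embedding into a cone $\{\eta:\langle\eta,e_j\rangle\ge c_j\text{ for }j\le k\}$, where $e_1,\dots,e_k$ is part of a basis of $\Lambda$.
- **(F)** At each $w\in\hat Z$ there is $v\in\ker d\psi_w$, tangent to the stratum of $w$, with $dJ(v)\ne0$.
- **(C)** The hypersurface $\hat Z$ is co-orientable.

The derivative of the determinant is the cofactor matrix, which vanishes exactly in corank at least two. So (F) forces $\ker d\psi_w=\mathbb Rv$, and (F) restates the definition in [7]: $\psi$ has only fold singularities, with fold locus transverse to the strata and kernel tangent to them.

**Theorem A.** *If $M$ is a toric folded manifold, then $M/G$ is a manifold with corners whose smooth functions are the invariant smooth functions on $M$. The map $\mu$ descends to a unimodular map with folds.*

A toric folded manifold *over $\psi$* is one equipped with a map $q:M\to W$ that induces a diffeomorphism $M/G\to W$ and satisfies $\mu=\psi\circ q$. Isomorphisms are equivariant diffeomorphisms preserving $\sigma$ and $q$. Since $M$ is connected, we take $W$ connected.

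**Theorem B.** *For every unimodular map with folds $\psi:W\to\mathfrak g^*$, two characteristic classes $(c_1,c_{\rm hor})$ give a bijection from the isomorphism classes of toric folded manifolds over $\psi$ to*
$$H^2(W;\Lambda)\times H^2(W;\mathbb R)=H^2(W;\Lambda\times\mathbb R).$$

### Previous work

Both theorems are due to Hockensmith [7, Theorems 1.1 and 1.3], and I know of no other proof in this generality. Earlier, Delzant [4] treated compact symplectic manifolds, and Karshon and Lerman [9] treated all symplectic ones. Cannas da Silva, Guillemin and Pires [2] treated origami manifolds. Lee [10] proved uniqueness for compact orientable four-manifolds with $H^2(W;\mathbb Z)=0$. More recently, Karshon and Kuroki [8], extending Wiemeler [14], classified smooth locally standard torus actions, without 2-forms, using cutting and blow-up functors.

### What is new

The contribution is the proof. It rests on three observations.

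1. A dimension count in one tangent space, followed by a rescaling of the radii, gives polar coordinates in which $\sigma=\sum d\psi_j\wedge d\theta_j+\beta$, with $\beta$ a form on $W$. This works on and off the fold.
2. Whether such a form is folded depends only on $\psi$. Thus $\beta$ never has to be normalized, and no nondegeneracy has to be checked when forms are patched.
3. By Cramer's rule, every exact 2-form on $W$ equals $\sum d\psi_j\wedge d\xi_j$ for some $\xi:W\to\mathfrak g$. It is therefore absorbed by the substitution $\theta\mapsto\theta+\xi$.

These replace the following machinery.

| Step | In [7] | Here |
|---|---|---|
| Fold maps | Jet bundles and a normal form with corners (§2) | Lemma 4 |
| Local structure | Folded Moser theorem, equivariant normal form along $Z$, extension of symplectic normal bundles, symplectic normal form near an orbit (§§3–5) | Lemma 2, Proposition 3 |
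| Existence | Folded reduction and a cutting functor (§§6, 8) | A change of polar coordinates |
| Uniqueness | Two further Moser arguments, the Haefliger–Salem theorem, an equivalence of categories (§§5, 7, 8) | Lemmas 1 and 5 |

Several ingredients are borrowed, and all of them are proved below. The two classes and the expression $d\langle\psi,A\rangle+\beta$ come from [9], and the use of cocycles goes back to [5, 6, 11]. Lemma 1(c) is a case of a theorem of Haefliger and Salem [6]. The space $M_0$ of §5 is topologically the construction of [3]. The classification of its twists is a case of [8], whose authors remark that a proof by local sections is possible. Lemma 5 streamlines the correction of a primitive that precedes Moser's argument in [7, 10].

Besides basic Čech and de Rham theory, we use three classical facts.

- **Slice theorem** [1, Ch. VI]. Let $H$ be the stabilizer of $p$, and let $S\subset T_pM$ be an $H$-invariant complement to the tangent space of the orbit. A neighbourhood of the zero section of $G\times_HS$ is equivariantly diffeomorphic to a neighbourhood of the orbit, by a map that sends the base point to $p$ and whose derivative there is the identity on $S$.
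- **Hadamard's lemma.** A smooth function vanishing on a coordinate hyperplane $\{x_j=0\}$ is $x_j$ times a smooth function.
- **Whitney's theorem** [13; see also 12]. A smooth function of $(r_1,\dots,r_k,y)$ that is even in each $r_j$ is a smooth function of $(r_1^2,\dots,r_k^2,y)$.

## 2. Polar coordinates

Put
$$N=\mathbb C^k\times\mathbb R^{n-k}\times\mathbb T^{n-k},\qquad Q=[0,\infty)^k\times\mathbb R^{n-k}.$$
The coordinates on $N$ are $z_j=\sqrt{x_j}\,e^{2\pi i\theta_j}$ for $j\le k$, and $x_j,\theta_j$ for $j>k$. The torus $\mathbb T^n$ acts by translating $\theta$, with orbit map $q=(x_1,\dots,x_n):N\to Q$. For open $U\subset Q$ let $N_U=q^{-1}(U)$.

The *free part*, where all $z_j\neq0$, is dense and has coordinates $(x,\theta)$. Identities between smooth objects may be checked there. We usually omit $q^*$ from the notation.

**Lemma 1.**

(a) *Every invariant smooth function on $N_U$ comes from a smooth function on $U$.*

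(b) *Every invariant 2-form $\alpha$ on $N_U$ with $\iota_{\xi_N}\alpha=0$ for all $\xi$ comes from a unique smooth 2-form on $U$.*

(c) *Every equivariant diffeomorphism $\Phi$ of $N_U$ with $q\circ\Phi=q$ has the form $\Phi(p)=g(q(p))\cdot p$ for a unique smooth $g:U\to\mathbb T^n$.*

*Proof.* (a) Restrict to real $z_1,\dots,z_k$ and apply Whitney's theorem.

(b) On the free part, $\alpha=\sum_{i<j}b_{ij}(x)\,dx_i\wedge dx_j$. Put $m_j=x_j$ for $j\le k$ and $m_j=1$ for $j>k$. The invariant field $R_j=m_j\,\partial/\partial x_j$ is smooth on $N$: for $j\le k$ it is half the Euler field of the $z_j$-plane. By (a), the function $\alpha(R_i,R_j)=m_im_jb_{ij}$ is smooth on $U$. It vanishes wherever $m_i$ or $m_j$ does, so $b_{ij}$ is smooth on $U$ by Hadamard's lemma.

(c) For $j>k$, the function $g_j=\theta_j\circ\Phi-\theta_j$ is invariant, hence smooth on $U$. For $j\le k$, the function $(z_j\circ\Phi)\bar z_j$ is invariant and vanishes where $x_j=0$. It therefore equals $u_jx_j$ with $u_j:U\to\mathbb C$ smooth, and $z_j\circ\Phi=u_jz_j$. Since $\Phi$ preserves $|z_j|$, we have $u_j=e^{2\pi ig_j}$ with $g_j:U\to\mathbb T$ smooth.

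Uniqueness in (b) and (c) follows from density of the free part. ∎

Let $\psi:W\to\mathfrak g^*$ be smooth. An *adapted chart* is a chart $x$, identifying an open set $U\subset W$ with an open subset of $Q$, together with a basis of $\Lambda$, such that
$$\psi_j-x_j\ \text{ is constant for each } j\le k.$$
It makes $N_U$ a $G$-manifold over $U$. A *$\psi$-form* on a $G$-manifold over $W$ is a closed 2-form satisfying (1) with $\mu=\psi\circ q$.

**Lemma 2.** *In an adapted chart, the $\psi$-forms on $N_U$ are exactly the forms*
$$\sigma=\omega+\beta,\qquad \omega=\sum_{j=1}^n d\psi_j\wedge d\theta_j,\qquad\beta\in\Omega^2(U)\text{ closed}.\tag{2}$$
*For each of them, $\sigma^n$ is $J$ times a volume form, and $\sigma$ is folded if and only if $\psi$ satisfies (F) on $U$.*

*Proof.* For $j\le k$, the $j$th term of $\omega$ is $dx_j\wedge d\theta_j=\frac{i}{2\pi}dz_j\wedge d\bar z_j$. So $\omega$ is smooth, and it is a $\psi$-form. Lemma 1(b), applied to $\sigma-\omega$, gives (2). Every term of $\sigma^n$ involving $\beta$ has more than $n$ factors $dx_j$. Hence
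$$\sigma^n=\omega^n=n!\,J\;dx_1\wedge d\theta_1\wedge\dots\wedge dx_n\wedge d\theta_n,$$
and the last product is a volume form on $N$.

It remains to compare (F′) at $p$ with (F) at $w=q(p)\in\hat Z$.

Given $Y$ as in (F′), put $v=dq(Y)$. Then $dJ(v)\ne0$, and $d\psi(v)=0$ by (1). The vector $v$ is tangent to the stratum because $d|z_j|^2$ vanishes where $z_j=0$.

Conversely, let $v$ be as in (F). Its lift $\tilde v=\sum v_j\,\partial/\partial x_j$ makes sense at $p$, because $v_j=0$ whenever $z_j(p)=0$. Each term of $\omega$ is killed by $\tilde v$: the contraction is $d\psi_j(v)\,d\theta_j=0$ if $\theta_j$ is defined at $p$, and otherwise $dz_j(\tilde v)=0$. The covector $\iota_v\beta$ vanishes on $\ker d\psi_w=\mathbb Rv$, so it equals $\langle d\psi_w,\xi\rangle$ for some $\xi\in\mathfrak g$. By (1), $Y=\tilde v+\xi_N(p)$ lies in $\ker\sigma_p$, and $dJ(Y)=dJ(v)\neq0$. ∎

In the folded case, $Z=q^{-1}(\hat Z)$, and the same functions $J$ locally define both hypersurfaces. Orbits are connected, so on any manifold covered by such models,
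$$Z\text{ is co-orientable}\iff\hat Z\text{ is co-orientable}.\tag{3}$$

## 3. Proof of Theorem A

**Proposition 3.** *Every orbit in a toric folded manifold has a neighbourhood that is equivariantly diffeomorphic to some $N_U$, for some basis of $\Lambda$, in such a way that $\mu_j-x_j$ is constant for $j\le k$.*

*Proof.* Fix $p$ with stabilizer $H$. Put $E=T_pM$, $K=\ker\sigma_p$ and $O=T_p(G\cdot p)$.

*Step 1: $H$ fixes $K$ pointwise, and $\dim(O\cap K)\le\frac12\dim K$.*

We may assume $p\in Z$, since otherwise $K=0$. Then $K$ is a plane not contained in $T_pZ$, while $O\subset T_pZ$. This gives the inequality.

The connected group $G$ preserves a co-orientation of $Z$, so the compact group $H$ acts trivially on the line $E/T_pZ$. The derivative of $\sigma^n$ at $p$ identifies this line equivariantly with $\bigwedge^{2n}E^*$. So $H$ acts with determinant one on $E$. It also does so on the symplectic space $E/K$, and hence on $K$. Thus $H$ acts on the plane $K$ by rotations. These act trivially on the quotient line $K/(K\cap T_pZ)=E/T_pZ$, so they are trivial.

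*Step 2: the action near the orbit.*

Write $E=E^H\oplus V$, where $V$ is the kernel of averaging over $H$. The summands are $\sigma_p$-orthogonal and $K\subset E^H$, so $V$ and $E^H/K$ are symplectic. Let $\dim V=2k$. The subspace $O$ lies in $E^H$ because $G$ is abelian, and it is isotropic by (1) because $\mu$ is invariant. By Step 1,
$$n-\dim H=\dim O\le\tfrac12\dim(E^H/K)+\tfrac12\dim K=n-k.$$
Hence $\dim H\ge k$.

The group $H$ acts faithfully on $V$. Indeed, an element acting trivially on $V$ fixes $p$ and $T_pM$. It is an isometry of an invariant metric on the connected manifold $M$, so it acts as the identity.

Choose an $H$-invariant compatible complex structure on $V$ and diagonalize. This identifies $(V,\sigma_p)$ with $(\mathbb C^k,\frac i{2\pi}\sum dz_j\wedge d\bar z_j)$, and $H$ with a closed subgroup of $\mathbb T^k$. By dimension, $H=\mathbb T^k$. A subtorus is a direct factor, so we may write $G=\mathbb T^k\times\mathbb T^{n-k}$. The slice theorem, with $S=V\oplus\mathbb R^{n-k}$, identifies a neighbourhood of the orbit with $N_U$, where $U$ is a box about $0$.

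*Step 3: rescaling the radii.*

Let $j\le k$. The field $\partial/\partial\theta_j$ vanishes on the connected set $\{z_j=0\}$, so $\mu_j$ is constant there by (1). Lemma 1(a) and Hadamard's lemma give $\mu_j-\mu_j(p)=u_jx_j$ with $u_j$ smooth on $U$. Comparing first-order terms of (1) at $p$ along $V$ gives $u_j(0)=1$.

Replace each $z_j$ by $\sqrt{u_j}\,z_j$. This substitution is equivariant, fixes the orbit pointwise, and has identity derivative along it. So it is a diffeomorphism near the orbit. In the new coordinates, $\mu_j-\mu_j(p)=x_j$. ∎

*Proof of Theorem A.* The space $M/G$ is Hausdorff and second countable, since $G$ is compact. By Lemma 1(a), the sets $U$ of Proposition 3 form a smooth atlas with corners, whose smooth functions are the invariant smooth functions on $M$. In particular $\mu$ descends to a smooth map $\psi$, for which these charts are adapted. Lemma 2 gives (F), and (3) gives (C). Where $J\ne0$, the inverse function theorem in an adapted chart gives (U). ∎

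## 4. Two lemmas on the base

From now on $\psi:W\to\mathfrak g^*$ is any unimodular map with folds.

**Lemma 4.** *Every $w\in W$ is the centre of an adapted chart. Up to order, the vectors $e_1,\dots,e_k$ and the germs of $x_1,\dots,x_k$ at $w$ do not depend on this chart.*

*Proof.* Take coordinates $y$ on a box centred at $w$, with $y_1,\dots,y_k\ge0$. If $w\notin\hat Z$, let the box miss $\hat Z$. If $w\in\hat Z$, then (F) lets us arrange that $\hat Z=\{y_n=0\}$, with $n>k$.

Fix $j\le k$. By (U), at each point of $\{y_j=0\}\setminus\hat Z$ there is a unique primitive $e\in\Lambda$ for which $d\langle\psi,e\rangle$ is a positive multiple of $dy_j$. This *inward normal* is locally constant. In an adapted chart centred at $w$, the vector $e_j$ must be the inward normal of the corresponding face, and $x_j=\langle\psi-\psi(w),e_j\rangle$. This proves uniqueness. For $w\notin\hat Z$, existence is immediate from (U).

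Suppose $w\in\hat Z$, and take $v$ as in (F). The two half-faces $D^\pm=\{y_j=0,\ \pm y_n>0\}$ have constant inward normals $e^\pm$, and $\langle\psi,e^\pm\rangle$ is constant on $D^\pm$. Since $v$ is tangent to $\{y_j=0\}$, continuity gives
$$d\langle\psi,e^\pm\rangle_w=a^\pm dy_j\ \text{ with }a^\pm\ge0,\qquad \partial_v^2\langle\psi,e^\pm\rangle(w)=0.\tag{4}$$

We claim that $\xi\mapsto d\langle\psi,\xi\rangle_w$ is injective on the span of $e^+$ and $e^-$. Otherwise, take a nonzero $\xi$ in its kernel as the last vector of a basis of $\mathfrak g$, and compute $J$ in that basis. The last row $d\psi_n$ of the Jacobian matrix vanishes at $w$, so
$$dJ(v)=\det(d\psi_1,\dots,d\psi_{n-1},\partial_v d\psi_n)\big|_w.$$
All these rows annihilate $v$, the last one by (4). So $dJ(v)=0$, contradicting (F).

The claim and (4) show that $a^\pm>0$ and that $e^+$ and $e^-$ are positively proportional. Being primitive, they are equal; call this vector $e_j$. Then $x_j=\langle\psi-\psi(w),e_j\rangle$ vanishes on $\{y_j=0\}$, so near $w$ it is $y_j$ times a positive function. Thus $(x_1,\dots,x_k,y_{k+1},\dots,y_n)$ is a chart. Finally, $e_1,\dots,e_k$ extend to a basis of $\Lambda$, by (U) at a point of $\{y_1=\dots=y_k=0\}\setminus\hat Z$. ∎

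The next lemma replaces Moser's method.

**Lemma 5.** *Every 1-form $\gamma$ on $W$ can be written as $\gamma=dh+\langle d\psi,\xi\rangle$ with $h:W\to\mathbb R$ and $\xi:W\to\mathfrak g$ smooth.*

*Proof.* By a partition of unity, it suffices to treat $\gamma$ with compact support in a chart, and to find $h$ and $\xi$ supported in $\operatorname{supp}\gamma$.

By (F), the forms $d\psi_1,\dots,d\psi_n,dJ$ span the cotangent space at every point of the chart. A surjective bundle map has a smooth right inverse, so there are smooth functions $a_j,u$, supported in $\operatorname{supp}\gamma$, with
$$\gamma=\sum a_j\,d\psi_j+u\,dJ=d(uJ)+\sum a_j\,d\psi_j-J\,du.$$
By Cramer's rule, $J\,du=\sum b_j\,d\psi_j$, where $b_j$ is the Jacobian determinant of $\psi$ with $\psi_j$ replaced by $u$. Take $h=uJ$ and $\xi=\sum(a_j-b_j)e_j$. ∎

## 5. Proof of Theorem B

**Step 1: one model.** For $w\in W$, let $G_w$ be the subtorus whose Lie algebra is spanned by the vectors $e_1,\dots,e_k$ of Lemma 4. Define the $G$-set
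$$M_0=\{(w,\theta):w\in W,\ \theta\in G/G_w\}.$$
Each adapted chart identifies $M_0|_U$ with $N_U$, by sending $(w,\theta)$ to the point with polar coordinates $(x(w),\theta)$.

We check that two such identifications are smoothly compatible near the fibre over any $w$. Recentring a chart at $w$ only replaces the nonvanishing $z_j$ by polar coordinates, and translates and renumbers coordinates. So assume both charts are centred at $w$. By Lemma 4 we may assume $e_j'=e_j$ and $x_j'=x_j$ for $j\le k$. Then, for every $j$, the character $\theta_j'-\theta_j$ is trivial on $G_w$, so it is an integer combination of $\theta_{k+1},\dots,\theta_n$. Hence the coordinates
$$z_j'=z_j\,e^{2\pi i(\theta'_j-\theta_j)}\quad(j\le k),\qquad x_j',\ \theta_j'\quad(j>k)$$
are smooth in the unprimed model.

So $M_0$ is a smooth $G$-manifold over $W$. It is Hausdorff and second countable because $W$ and the $N_U$ are.

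**Step 2: twists and the class $c_1$.** Call a $G$-manifold $q:M\to W$ a *twist* if every point of $W$ has a neighbourhood $U$ such that $M|_U$ is equivariantly diffeomorphic to $M_0|_U$ over $U$.

*Toric folded manifolds over $\psi$ are exactly the twists equipped with a $\psi$-form.* One direction is Proposition 3. Conversely, a $\psi$-form on a twist is folded by Lemma 2, with co-orientable fold by (3). The twist is connected because $W$ and $G$ are. The action is effective because it is free on a dense set, and $M/G\to W$ is a diffeomorphism by Lemma 1(a).

By Lemma 1(c), the sheaf of automorphisms of $M_0$ over $W$ is the sheaf $C^\infty_G$ of smooth $G$-valued functions. So twists, like principal bundles, are classified by their transition cocycles in $\check H^1(W;C_G^\infty)$. In the exact sequence
$$0\to\Lambda\to C^\infty_{\mathfrak g}\to C^\infty_G\to0$$
the middle sheaf is fine, so this group is $H^2(W;\Lambda)$. We obtain a class $c_1(M)\in H^2(W;\Lambda)$ that takes every value and determines the twist up to isomorphism.

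**Step 3: the class $c_{\rm hor}$.** Let $M$ be a twist. Choose isomorphisms with $M_0$ over the sets $U_a$ of an open cover, and a subordinate partition of unity $\rho_a$. On the free part over $U_a$ we get a $G$-valued angle map $\theta^a$. The differences $g^{ab}=\theta^a-\theta^b$ are the transition functions, and are smooth on $U_a\cap U_b$. On the free part, put
$$A=\sum_a\rho_a\,d\theta^a,\qquad\sigma_A=d\langle\psi,A\rangle.$$
Over $U_b$ we have $A=d\theta^b+\sum_a\rho_a\,dg^{ab}$, and the last sum is a smooth form on $U_b$. So $\sigma_A$ is locally of the form (2), and it extends to a $\psi$-form on $M$. By Lemma 2, the $\psi$-forms on $M$ are exactly
$$\sigma=\sigma_A+\beta,\qquad\beta\in\Omega^2(W)\text{ closed}.$$

The same local formula shows that two choices of $A$ differ by a smooth $\mathfrak g$-valued 1-form on $W$. The corresponding forms $\sigma_A$ then differ by an exact form on $W$. Thus
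$$c_{\rm hor}(M,\sigma)=[\beta]\in H^2(W;\mathbb R)$$
is independent of the choices, and is an isomorphism invariant. It takes every value on every twist. So $(c_1,c_{\rm hor})$ is surjective.

**Step 4: injectivity.** Suppose $(M,\sigma)$ and $(M',\sigma')$ have the same two classes. By Step 2 we may assume $M'=M$. By Step 3, $\sigma'=\sigma+d\gamma$ for a 1-form $\gamma$ on $W$. Write $\gamma=dh+\langle d\psi,\xi\rangle$ by Lemma 5, so that
$$d\gamma=-\sum d\psi_j\wedge d\xi_j.$$
Define
$$\Phi(p)=\exp\big(\xi(q(p))\big)\cdot p.$$
This is an equivariant diffeomorphism of $M$ over $W$, whose inverse is given by $-\xi$. It fixes forms coming from $W$ and replaces $d\theta$ by $d\theta+d\xi$. By (2),
$$\Phi^*\sigma'=\sigma'+\sum d\psi_j\wedge d\xi_j=\sigma'-d\gamma=\sigma.\qquad∎$$

**Remark (one-sided folds).** Apart from (3), co-orientability was used only to show that the stabilizer of each $p\in Z$ acts trivially on $T_pM/T_pZ$. That property holds on every twist, since $J\circ q$ is an invariant local defining function for $Z$. So Theorems A and B remain true, with the same proof, if we drop (C) and replace co-orientability of $Z$ by this weaker property. An example is the Möbius band $W=\mathbb R^2/\big((s,t)\sim(s+1,-t)\big)$ with $\psi(s,t)=(1+t^2)e^{2\pi is}\in\mathbb C\cong\mathbb R^2$.
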